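\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CB}{\mathcal{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\title{Sampling and Counting Equitable Colourings\\ with $\Delta+1$ Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper colouring is equitable if its colour classes differ in size by at
most one. By the Hajnal--Szemer\'edi theorem, a graph of maximum degree
$\Delta$ has an equitable $q$-colouring whenever $q\geq\Delta+1$. We prove
that, for fixed $q$, the same condition allows an almost uniform equitable
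colouring of an $n$-vertex graph to be generated in $O(n\log n)$ expected
time, and the number of equitable colourings to be approximated in
polynomial time. The best earlier sampler needed about $2\Delta$ colours.
The method extends to class sizes which deviate from $n/q$ by a small
multiple of $n$. For $3\leq q<\Delta$, approximate counting is hard.
\end{abstract}

\section{Introduction}

A proper $q$-colouring of a graph is \emph{equitable} if any two colour
classes differ in size by at most one. Hajnal and Szemer\'edi~\cite{HS70},
confirming a conjecture of Erd\H{o}s, showed that every graph of maximum
degree $\Delta$ has such a colouring when $q\geq\Delta+1$. The complete
graph shows that this is best possible, and an equitable colouring can be
found in polynomial time~\cite{KK08,KKMS10}. We are concerned with the
sampling and counting versions of this theorem. Does $q\geq\Delta+1$ also
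allow us to generate an equitable colouring almost uniformly at random, and
to estimate how many there are? We show that it does, for every fixed $q$.

Without the constraint on class sizes, the problem has a long history.
Jerrum~\cite{J95} gave a polynomial time sampler for $q>2\Delta$. The
constant was reduced to $11/6$ by Vigoda~\cite{V00}, and to $1.809$ by
Carlson and Vigoda~\cite{CV25}. Very recently, Boban et al.~\cite{B+26}
obtained optimal mixing of the Glauber dynamics for $q\geq(1+o(1))\Delta$,
and Mizgerd~\cite{M26} obtained polynomial mixing for all $q\geq\Delta+2$.
His bound is $O(n^2)$ for fixed $\Delta$. Both papers report that Shao and
Shi have independently proved rapid mixing for $q\geq\Delta+2$. We have not
seen that work.

A global constraint can change the complexity of a sampling problem, as
Davies and Perkins~\cite{DP23} showed for independent sets of a given size.
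Jain, Perkins, Sah and Sawhney~\cite{JPSS22} gave near-linear time samplers
for matchings and independent sets of a given size. For colourings, the
closest work is that of Kuchukova, Perkins and Povill~\cite{KPP26}. They
sample equitable colourings, and colourings with slightly unbalanced class
sizes, in polynomial time for fixed $q>2\Delta$. Their method is rejection
sampling, justified by a local limit theorem which they derive from a
zero-free region of the partition function. This left open the range from
$2\Delta$ down to the existence threshold $\Delta+1$.

In Theorem~\ref{equitable} we cover the whole of this range. The expected
running time is $O(n\log n)$, whereas plain rejection needs of order
$n^{(q-1)/2}$ unconstrained samples. Theorem~\ref{skew} treats class sizes
within $\gamma n$ of $n/q$, for a constant $\gamma>0$, and
Theorem~\ref{count} gives a fully polynomial randomised approximation
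scheme (\emph{fpras}) for both problems. Theorem~\ref{hard} shows that
there is no \emph{fpras} for $3\leq q<\Delta$ unless NP\,=\,RP, so the
number of colours for counting could be reduced by at most one.

We use no zero-free region. Its place is taken by Theorem~\ref{variance}, a
variance bound of the kind known as \emph{spectral
independence}~\cite{ALO20}. It holds with $\Delta+1$ colours, with any set
of vertices precoloured, and with the colours slightly reweighted. Its
proof depends on a three-colour inequality of Mizgerd~\cite{M26}, which we
quote as Lemma~\ref{three}. The other ideas we borrow are credited where
they are used.

Section~\ref{sec:intuit} fixes notation and outlines the algorithm. The
variance bound is proved in Section~\ref{sec:variance}, and turned into a
fast sampler for unconstrained colourings in Section~\ref{sec:sampler}.
Sections~\ref{sec:equitable} and~\ref{sec:skew} deal with equitable
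colourings and with prescribed class sizes. The hardness result is in
Section~\ref{sec:hard}.

\subsection{Intuition}\label{sec:intuit}

Until Section~\ref{sec:hard}, $q\geq3$ is fixed and $G=(V,E)$ is a graph
with $n$ vertices and maximum degree at most $q-1$. (For $q\leq2$ the graph
consists of isolated vertices and edges, and the problems are trivial.)
Implied constants, and the meaning of ``large $n$'', depend only on $q$.
Running times charge unit cost for a real arithmetic operation or a uniform
random number. Distance between distributions means total variation
distance.

Let $\Omega$ be the set of proper colourings $\sigma:V\to[q]$. Let
$N_c(\sigma)$ be the number of vertices of colour $c$, let
$N=(N_1,\ldots,N_q)$, and let $\Omega_x=\{\sigma\in\Omega:N(\sigma)=x\}$.
A \emph{field} $h\in\R^q$ defines the distribution
\[ \mu_h(\sigma)=\frac{e^{\langle h,N(\sigma)\rangle}}{Z(h)},\qquad
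Z(h)=\sum_{\sigma\in\Omega}e^{\langle h,N(\sigma)\rangle}.\]
Whatever the field, $\mu_h$ is constant on each $\Omega_x$. A
\emph{pinning} is a proper colouring $\tau$ of an induced subgraph
$G[\Lambda]$. Every pinning extends greedily to a member of $\Omega$, and
we write $\mu_h^\tau$ for $\mu_h$ conditioned to agree with $\tau$. Put
\[ \eta=4q,\qquad \delta=\frac1{16q},\]
and call $h$ \emph{small} if $\max_c h_c-\min_c h_c\leq\delta$.

Suppose that we want a uniform member of $\Omega_x$. The algorithm has
three steps.
\begin{enumerate}
\item Find a small field $h$ under which the mean of $N$ is within
$O(\sqrt n)$ of $x$. In the equitable case $h=0$ will do, by symmetry.
\item Sample $\sigma$ from $\mu_h$.
\item Repair the class sizes of $\sigma$ by recolouring well separated
vertices, each of which has two colours open to it. Accept the result with
a probability which cancels the bias of the repair.
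\end{enumerate}
If $G$ has no clique on $q$ vertices, then linearly many vertices can be
used in the last step. On their own they make the class sizes fluctuate by
order $\sqrt n$. The acceptance probability will therefore be constant,
provided that the total fluctuation of $N$ is of no larger order. This is
what the variance bound tells us. The same bound also makes the first two
steps fast.

\section{A variance bound for weighted colourings}\label{sec:variance}

Everything in the later sections rests on the following estimate.

\begin{thm}\label{variance}
Let $h$ be a small field and $\tau$ a pinning of $\Lambda\subseteq V$. If
$\sigma$ has distribution $\mu_h^\tau$ then, for all functions
$u_v:[q]\to\R$,
\begin{equation}\label{eq:si}
\Var\Big(\sum_{v\notin\Lambda}u_v(\sigma_v)\Big)\ \leq\
\eta\sum_{v\notin\Lambda}\e\big[u_v(\sigma_v)^2\big].
\end{equation}
\end{thm}

We deal with $h=0$ first, and then bring in the field.

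\subsection{Flipping trees}

Let $\alpha$ be a pair of colours. An \emph{$\alpha$-component} of a
colouring is a component of the subgraph induced by the vertices with
colours in $\alpha$. To \emph{flip} it is to exchange the two colours on
it. Suppose that some vertices are \emph{marked}. A \emph{free tree} is an
$\alpha$-component which is a tree and contains no marked vertex.

We need these notions in two settings. In the first, the distribution is
uniform on the proper 3-colourings of a loopless multigraph $H$, the marked
set is arbitrary, and two parallel edges count as a cycle. In the second,
the distribution is $\mu_0^\tau$ and the marked set is $\Lambda$.

In either setting, condition on the set of vertices with colours in
$\alpha$, and on the colours of all other vertices. What remains is a
\emph{cube} of independent uniform signs $\xi_K$, recording which of its two
colourings an $\alpha$-component $K$ receives. In the first setting every
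component has a sign. In the second, only those avoiding $\Lambda$ have
one. On each cube, a function $f$ has an expansion
\[ f=\sum_S\hat f_\alpha(S)\chi_S,\qquad \chi_S=\prod_{K\in S}\xi_K. \]
If $S$ contains a free tree, let $T_S$ be one with the fewest vertices,
ties being broken by a fixed ordering of vertex sets. Let $L_\alpha$ be the
operator which multiplies $\chi_S$ by $1/|T_S|$ for such $S$, and by $0$
for all other $S$. It is self-adjoint and positive semidefinite for
$\langle f,g\rangle=\e[fg]$. From now on, sums over $S$ run only over sets
which contain a free tree. Thus
\begin{equation}\label{eq:parseval}
\langle f,L_\alpha f\rangle=\e\sum_S\frac{\hat f_\alpha(S)^2}{|T_S|},\qquad
\|L_\alpha f\|^2=\e\sum_S\frac{\hat f_\alpha(S)^2}{|T_S|^2}.
\end{equation}

\begin{lem}[Mizgerd {\cite[Lemma 2.2]{M26}}]\label{three}
Let $H$ be a finite 3-colourable loopless multigraph with any set of marked
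vertices, and let $\partial_HT$ be the set of edges of $H$ with exactly one
end in $T$. For every real function $f$ on the proper 3-colourings of $H$,
\[ \Big\|\sum_\alpha L_\alpha f\Big\|^2\ \geq\ \sum_\alpha\e\sum_S
\frac{|T_S|+2-|\partial_HT_S|}{2|T_S|^2}\,\hat f_\alpha(S)^2, \]
where $\alpha$ runs over the three pairs of colours.
\end{lem}

Mizgerd deduces a spectral gap for unpinned colourings with
$q\geq\Delta+2$. To allow $q=\Delta+1$ we need the next lemma, since
recolouring single vertices no longer connects the state space. Its proof
adapts the induction used for Kempe changes by Las Vergnas and
Meyniel~\cite{LM81}.

\begin{lem}\label{connected}
Any two proper colourings of $G$ which extend $\tau$ are joined by a
sequence of flips of free trees.
\end{lem}
\begin{proof}
We use induction on the number of unpinned vertices, the result being
trivial if there are none. Let $v$ be unpinned. The restrictions of the two
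colourings to $G-v$ are joined by flips of free trees of $G-v$. We imitate
each of these flips in $G$. Suppose that the next one flips a tree $T$ with
colours $\alpha$.

If the colour of $v$ is not in $\alpha$, then $T$ is a free tree of $G$. If
it is in $\alpha$, and some colour outside $\alpha$ appears on no neighbour
of $v$, we first give $v$ that colour. This is a flip of the free tree
$\{v\}$, and it returns us to the previous case. Otherwise at least $q-2$
neighbours of $v$ have colours outside $\alpha$, so at most one has a colour
in $\alpha$. Then either $T$ or $T\cup\{v\}$ is a free tree of $G$, and we
flip it.

At the end the two colourings can differ only at $v$, and a flip of
$\{v\}$ removes the difference.
\end{proof}

\begin{lem}\label{zero}
If $h=0$, then~\eqref{eq:si} holds with $2q$ in place of $\eta$.
\end{lem}
\begin{proof}
We work under $\mu_0^\tau$. Let $L=\sum_\alpha L_\alpha$ and, for a set
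$\Gamma$ of three colours, let
$L_\Gamma=\sum_{\alpha\subset\Gamma}L_\alpha$. Let $\partial_cT$ be the set
of edges of $G$ from $T$ to vertices of colour $c$, pinned or not. We claim
that
\begin{equation}\label{eq:triple}
\|L_\Gamma f\|^2\ \geq\ \sum_{\alpha\subset\Gamma}\e\sum_S
\frac{|T_S|+2-|\partial_{\Gamma\setminus\alpha}T_S|}{2|T_S|^2}\,
\hat f_\alpha(S)^2.
\end{equation}

To see this, condition on the set $U$ of vertices with colours in $\Gamma$,
and on the colours outside $U$. Form $H$ from $G[U\setminus\Lambda]$ as
follows. Add a triangle of marked vertices $z_c$ $(c\in\Gamma)$. For each
edge $vw$ of $G$ with $v\in U\setminus\Lambda$ and $w\in U\cap\Lambda$, add
an edge $vz_{\tau(w)}$. The colourings allowed by the conditioning
correspond to the $\Gamma$-colourings of $H$ in which each $z_c$ has colour
$c$. These form one sixth of all its $\Gamma$-colourings. The correspondence
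preserves the unmarked $\alpha$-components, and a free tree satisfies
$|\partial_HT|=|\partial_{\Gamma\setminus\alpha}T|$.

Extend $f$ by zero to a function $\tilde f$ on all $\Gamma$-colourings of
$H$. Fix $\alpha=\Gamma\setminus\{c\}$. There is exactly one marked
$\alpha$-component $K_0$. The function $\tilde f$ vanishes except on the
cubes where $z_c$ has colour $c$, and these have total probability $1/3$.
On them, with a suitable choice of sign,
$\tilde f=\frac12(1+\xi_{K_0})f$. Adding $K_0$ to $S$ does not change $T_S$.
Hence $L_\alpha\tilde f$ is the extension by zero of $L_\alpha f$, and each
coefficient $\hat f_\alpha(S)$ is replaced by two coefficients of half its
size. Both sides of Lemma~\ref{three} for $\tilde f$ are therefore one sixth
of the corresponding conditional quantities in~\eqref{eq:triple}. Averaging
over the conditioning proves the claim.

We now sum over $\Gamma$, as in the proof of~\cite[Theorem 2.1]{M26}. If
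$\alpha$ and $\alpha'$ are disjoint, then $L_\alpha$ and $L_{\alpha'}$ act
on different factors of a product of two cubes. So they commute, and
$\langle L_\alpha f,L_{\alpha'}f\rangle\geq0$. Each pair lies in $q-2$
triples, and two distinct intersecting pairs lie in exactly one. Thus
\[ \|Lf\|^2\ \geq\ \sum_\Gamma\|L_\Gamma f\|^2-(q-3)\sum_\alpha\|L_\alpha f\|^2. \]
A free tree $T$ with $t$ vertices spans $t-1$ edges, so
$\sum_{c\notin\alpha}|\partial_cT|\leq(q-1)t-2(t-1)$. When we
substitute~\eqref{eq:parseval} and~\eqref{eq:triple}, the coefficient of
$\hat f_\alpha(S)^2$ with $|T_S|=t$ is therefore at least
\[ \frac{(q-2)(t+2)-(q-1)t+2(t-1)-2(q-3)}{2t^2}\ =\ \frac1{2t}. \]
Hence $\|Lf\|^2\geq\frac12\langle f,Lf\rangle$, and every nonzero eigenvalue
of $L$ is at least $\frac12$. If $Lf=0$ then, by~\eqref{eq:parseval}, $f$ is
unchanged by flips of free trees. It is then constant, by
Lemma~\ref{connected}. Consequently
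\begin{equation}\label{eq:poincare}
\Var f\ \leq\ 2\langle f,Lf\rangle\qquad\text{for all }f.
\end{equation}

Finally take $f=\sum_{v\notin\Lambda}u_v(\sigma_v)$ and $\alpha=\{c,c'\}$.
On each cube $f$ is affine in the signs, so only sets $S=\{T\}$ contribute
to~\eqref{eq:parseval}. By the Cauchy--Schwarz inequality,
\[ \frac{\hat f_\alpha(\{T\})^2}{|T|}\ \leq\
\frac14\sum_{v\in T}\big(u_v(c)-u_v(c')\big)^2\ \leq\
\sum_{v\in T}\frac{u_v(c)^2+u_v(c')^2}{2}. \]
The last summand is the mean of $u_v(\sigma_v)^2$ on the cube. So
$\langle f,L_\alpha f\rangle\leq\sum_{v\notin\Lambda}
\e[u_v(\sigma_v)^2\,;\,\sigma_v\in\alpha]$. Each colour lies in $q-1$ pairs,
and the lemma follows from~\eqref{eq:poincare}.
\end{proof}

\subsection{Adding the field}

We remove the field gradually, by revealing vertices at rates which depend
on their colours. This is the localisation behind the field
dynamics~\cite{CFYZ21,CE22}. Its use to derive a quadratic inequality for
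the variance is the trickle-down method of~\cite{AKV24,CCCYZ25}.

\begin{proof}[Proof of Theorem~\ref{variance}]
Adding a constant to $h$ does not change $\mu_h$, so assume that
$0\leq h_c\leq\delta$ for all $c$. For $t\in[0,1]$, let $A(t)$ be the least
constant for which~\eqref{eq:si} holds under $\mu_{th}^\tau$, for all
pinnings $\tau$ of $G$ and all $u_v$. For a given $\tau$, the pairs $(v,c)$
with $\Pr(\sigma_v=c)>0$ do not depend on $t$. So $A(t)$ is the largest
eigenvalue of any of finitely many symmetric matrices with continuous
entries, and is continuous. By Lemma~\ref{zero}, $A(0)\leq2q$.

Fix $t$, $\tau$ and the $u_v$, and let $\sigma$ have distribution
$\mu_{th}^\tau$. Put
\[ F=\sum_{v\notin\Lambda}u_v(\sigma_v),\qquad
Q=\sum_{v\notin\Lambda}u_v(\sigma_v)^2. \]
Given $\sigma$, reveal the colour of each $v\notin\Lambda$ at an independent
exponential time of rate $h_{\sigma_v}$. Let $\CF_s$ be the history up to
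time $s\leq t$, and let $\tau_s$ be $\tau$ together with the colours revealed
so far. An unrevealed vertex contributes the factor $e^{-sh_{\sigma_v}}$ to
the likelihood of the history. So the distribution of $\sigma$ given
$\CF_s$ is $\mu_{(t-s)h}^{\tau_s}$. In particular,
\begin{equation}\label{eq:cond}
\Var(F\mid\CF_s)\ \leq\ A(t-s)\,\e[Q\mid\CF_s].
\end{equation}

Under this conditional distribution, and for unrevealed $v$, let $p_v(c)$ be
the probability that $\sigma_v=c$. Let $a_v(c)$ be the change in the mean of
$F$ caused by conditioning on $\sigma_v=c$, with $a_v(c)=0$ if $p_v(c)=0$.
Write $R_s=\sum_{v,c}p_v(c)a_v(c)^2$. The function $\sum_va_v(\sigma_v)$ has
conditional covariance $R_s$ with $F$, and conditional variance at most
$A(t-s)R_s$. The Cauchy--Schwarz inequality and~\eqref{eq:cond} give
\[ R_s\ \leq\ A(t-s)\Var(F\mid\CF_s)\ \leq\ A(t-s)^2\,\e[Q\mid\CF_s]. \]

The bounded martingale $\e[F\mid\CF_s]$ jumps by $a_v(c)$ at rate
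$h_cp_v(c)$. It has at most $n$ jumps and is smooth between them, so its
variance at time $t$ is the expected sum of its squared jumps. Therefore
\[ \Var F\ \leq\ \e\big[\Var(F\mid\CF_t)\big]+\delta\int_0^t\e[R_s]\,ds
\ \leq\ \Big(A(0)+\delta\int_0^tA(s)^2\,ds\Big)\e[Q]. \]
Since $\tau$ and the $u_v$ were arbitrary,
$A(t)\leq2q+\delta\int_0^tA(s)^2ds$. If $A$ ever reached $4q$ in $[0,1]$,
then at the first such time we would have $4q\leq2q+16q^2\delta=3q$. Hence
$A(1)<4q=\eta$.
\end{proof}

\begin{rem}
Our sampling problems involve no precoloured vertices. We still need
Lemma~\ref{zero} for every pinning, because the proof above trades a field
for a random pinning.
\end{rem}

\section{Sampling weighted colourings}\label{sec:sampler}

With $\Delta+1$ colours the Glauber dynamics need not be ergodic, so we
resample a random set of vertices at each step. The analysis follows the
entropy argument of Chen, Liu and Vigoda~\cite{CLV21}. We give it in full,
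to make clear that it needs no connectivity under single-vertex moves.

\begin{thm}\label{sampler}
Given a small field $h$, a pinning $\tau$ and $\zeta\in(0,\frac12]$, we can
sample from a distribution within $\zeta$ of $\mu_h^\tau$ in expected time
$O(n\log(n/\zeta))$.
\end{thm}

We first record a lower bound on marginal probabilities. Let $b=1/(2q^q)$.

\begin{lem}\label{marginal}
Let $h$ be small, and let $\tau'$ be a pinning which extends $\tau$ to $k$
further vertices. Under $\mu_h^\tau$, the colouring agrees with $\tau'$ with
probability at least $b^k$.
\end{lem}
\begin{proof}
It is enough to treat one further vertex $v$. Condition also on all colours
outside the closed neighbourhood of $v$, which has at most $q$ vertices. At
most $q^q$ colourings remain, and their weights differ by a factor at most
$e^{q\delta}<2$. One of them gives $v$ the colour $\tau'(v)$, since we may
colour $v$ first and then its unpinned neighbours greedily.
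\end{proof}

\begin{proof}[Proof of Theorem~\ref{sampler}]
Write $\mu=\mu_h^\tau$, and let $m$ be the number of unpinned vertices. If
$m$ is bounded we use enumeration, so suppose that $m$ is large. Let
$\theta=1/(6q^2)$ and $\ell=\lfloor\theta m\rfloor$. Start from a greedy
extension of $\tau$. In each step, choose $\ell$ unpinned vertices uniformly
at random, and resample their colours from $\mu$ given all the others.

The components of the chosen set can be resampled separately. One of size
$s$ takes time $O(sq^s)$ by enumeration. A vertex lies in at most $(eq)^s$
connected sets of size $s$, and each is contained in the chosen set with
probability at most $\theta^s$. As $eq^2\theta<1$, a step takes expected
time $O(n)$.

We show that a step reduces relative entropy by a constant factor. Let $\nu$
be a distribution on the support of $\mu$. Let $D_k$ be the average of
$\KL(\nu_S\,\|\,\mu_S)$ over all sets $S$ of $k$ unpinned vertices, where
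the subscript denotes the marginal on $S$. Put $d_k=D_{k+1}-D_k\geq0$. Then
$D_m=\KL(\nu\,\|\,\mu)$ and, by convexity, the relative entropy after one
step is at most $D_{m-\ell}$.

Fix $S$ with $|S|=k\leq m-2$, and a colouring of $S$ which is possible under
$\nu$. Let $\nu',\mu'$ be the corresponding conditional distributions on the
other $r=m-k$ unpinned vertices. Let $f_v=\nu'_v/\mu'_v$, regarded as a
function of $\sigma_v$, and let $I_v=\KL(\nu'_v\,\|\,\mu'_v)$. By Jensen's
inequality and $\log y\leq y-1$, for $v\neq w$,
\[ \KL(\nu'_{vw}\,\|\,\mu'_{vw})\ \geq\
\e_{\nu'}[\log(f_vf_w)]-\log\e_{\mu'}[f_vf_w]\ \geq\
I_v+I_w-\Cov_{\mu'}(f_v,f_w). \]
By Lemma~\ref{marginal} and Pinsker's inequality,
$\Var_{\mu'}f_v\leq\|\nu'_v-\mu'_v\|_1^2/b\leq2I_v/b$.
Theorem~\ref{variance}, with $u_v=f_v-1$, now gives
\[ \sum_{v\neq w}\Cov_{\mu'}(f_v,f_w)\ \leq\
\Var_{\mu'}\Big(\sum_vf_v\Big)\ \leq\ \kappa\sum_vI_v,\qquad
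\kappa=2\eta/b, \]
the first sum being over ordered pairs. Hence
\[ \frac1{r(r-1)}\sum_{v\neq w}\KL(\nu'_{vw}\,\|\,\mu'_{vw})\ \geq\
\Big(2-\frac{\kappa}{r-1}\Big)\frac1r\sum_vI_v. \]
Average over $S$, and over its colouring under $\nu$. By the chain rule the
left side becomes $d_k+d_{k+1}$, and $\frac1r\sum_vI_v$ becomes $d_k$. Thus
\[ d_{k+1}\ \geq\ \Big(1-\frac{\kappa}{m-k-1}\Big)d_k. \]

For $j\leq k\leq m-\ell/2$ and large $m$, it follows that
$d_k\geq(1-2\kappa/\ell)^md_j\geq c_1d_j$, where $c_1=e^{-8\kappa/\theta}$.
So $d_k\geq c_1D_{m-\ell}/m$ whenever $m-\ell\leq k\leq m-\ell/2$. There are
at least $\ell/2\geq\theta m/4$ such $k$, and hence
\[ D_m\ \geq\ (1+c_1\theta/4)\,D_{m-\ell}. \]
The initial relative entropy is at most $m(\log q+\delta)$. By Pinsker's
inequality, $O(\log(n/\zeta))$ steps suffice.
\end{proof}

\section{Equitable colourings}\label{sec:equitable}

We can now state the main result.

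\begin{thm}\label{equitable}
Fix $q\geq3$. Given an $n$-vertex graph of maximum degree $\Delta\leq q-1$
and $\eps\in(0,\frac12]$, we can generate an equitable $q$-colouring, with
distribution within $\eps$ of uniform, in expected time
\[ O\big(n\log(n/\eps)+\log^{q+1}(1/\eps)\big). \]
\end{thm}

The next two subsections describe the repair step. Resampling well separated
vertices in order to shorten rejection sampling is an idea
from~\cite{JPSS22}. We allow a field, for use in Section~\ref{sec:skew}. In
both subsections $G$ contains no $K_q$, $n$ is large, and $h$ is small.

\subsection{Switches}

Choose greedily a maximal set of vertices at pairwise distance at least 4.
A ball of radius 3 has at most $q^3$ vertices, so this set has at least
$n/q^3$ members. From it, take disjoint sets $U_1,\ldots,U_{q-1}$, each of
size $\lfloor n/q^4\rfloor$. Their closed neighbourhoods are pairwise
disjoint, and no edge joins two of these neighbourhoods.

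Call $v\in U_c$ a \emph{switch} of $\sigma$ if $\sigma_v\in\{c,q\}$ and no
neighbour of $v$ has a colour in $\{c,q\}$. Let $s_c(\sigma)$ be the number
of switches in $U_c$. Put $\beta=b^q/(4q^4)$. Call $\sigma$ \emph{good} if
$s_c(\sigma)\geq\beta n$ for every $c<q$, and \emph{bad} otherwise. These
definitions do not involve $h$.

\begin{lem}\label{good}
Under $\mu_h$, a colouring is bad with probability at most
$qe^{-\beta n/4}$.
\end{lem}
\begin{proof}
Let $v\in U_c$. Its neighbours can be properly coloured with the $q-2$
colours other than $c$ and $q$. This is clear if there are at most $q-2$ of
them. If there are $q-1$, then two are nonadjacent, since $G$ contains no
$K_q$, and these two can share a colour. So some proper colouring of the
closed neighbourhood of $v$ makes $v$ a switch.

Reveal these closed neighbourhoods one at a time. By Lemma~\ref{marginal},
each $v$ is a switch with probability at least $b^q$, whatever was revealed
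earlier. Thus $s_c$ dominates a binomial variable with mean at least
$2\beta n$. The Chernoff bound gives $\Pr(s_c<\beta n)\leq e^{-\beta n/4}$.
\end{proof}

\subsection{The acceptance test}

Let $[\sigma]$ be the set of colourings obtained from $\sigma$ by giving
each switch either of its two colours. All of them are proper and have the
same switches, so the classes $[\sigma]$ partition $\Omega$. Given the class,
the switches are independent under $\mu_h$. One in $U_c$ has colour $c$ with
probability
\[ p_c=\frac{e^{h_c}}{e^{h_c}+e^{h_q}}\ \in\ \big[\tfrac13,\tfrac23\big]. \]
Let $x$ be an integer vector with sum $n$. For $c<q$, let $j_c$ be $x_c$
minus the number of vertices of colour $c$ which are not switches. Since
$N_1,\ldots,N_{q-1}$ determine $N_q$,
\[ W(\sigma):=\mu_h(\Omega_x\mid[\sigma])=
\prod_{c<q}\binom{s_c}{j_c}p_c^{\,j_c}(1-p_c)^{s_c-j_c}, \]
where a factor is zero unless $0\leq j_c\leq s_c$. This can be computed in
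time $O(n)$. For $p_c$ in the above range and $s_c\geq1$, each factor is at
most $2/\sqrt{s_c}$. Hence
\[ W(\sigma)\ \leq\ M:=\Big(\frac4{\beta n}\Big)^{(q-1)/2}
\qquad\text{for good }\sigma. \]

The \emph{test} takes a sample $\sigma$ from $\mu_h$. If $\sigma$ is bad, it
fails. If $\sigma$ is good, it succeeds with probability $W(\sigma)/M$. On
success it outputs a uniform member of $[\sigma]\cap\Omega_x$. To do so, it
gives colour $c$ to a uniformly chosen set of $j_c$ switches in each $U_c$,
and colour $q$ to the other switches. A good colouring $\sigma'\in\Omega_x$
is then output with probability
\begin{equation}\label{eq:output}
\mu_h([\sigma'])\cdot\frac{W(\sigma')}{M}\cdot
\frac1{|[\sigma']\cap\Omega_x|}\ =\ \frac{\mu_h(\sigma')}{M}.
\end{equation}
So, for every small $h$, a successful test gives a uniform good member of
$\Omega_x$. The field affects only the chance of success. Say that $h$ is
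\emph{$C$-centred} if $|\e_{\mu_h}[N_c]-x_c|\leq C\sqrt n$ for all $c<q$.

\begin{lem}\label{accept}
For every constant $C$ there is $a>0$ such that the following holds for large
$n$. If $h$ is small and $C$-centred, then
\begin{enumerate}
\item[(i)] the test succeeds with probability at least $a$;
\item[(ii)] $aM\leq\mu_h(\Omega_x)\leq2M$;
\item[(iii)] the proportion of bad colourings in $\Omega_x$ is at most
$e^{-\beta n/8}$.
\end{enumerate}
\end{lem}
\begin{proof}
Theorem~\ref{variance} gives $\Var N_c\leq\eta n$, so
$Y_c=\e[N_c\mid[\sigma]]$ also has variance at most $\eta n$. By Chebyshev's
inequality and Lemma~\ref{good}, with probability at least $\frac12$ the
colouring $\sigma$ is good and
\[ |s_cp_c-j_c|\ =\ |Y_c-x_c|\ \leq\ \big(C+2\sqrt{q\eta}\big)\sqrt n
\qquad\text{for all }c<q. \]
On this event $\beta n\leq s_c\leq n$, so $j_c$ is within a bounded number
of standard deviations of $s_cp_c$. By Stirling's formula, each factor of
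$W(\sigma)$ is then at least a positive constant times $n^{-1/2}$, uniformly
for $p_c\in[\frac13,\frac23]$. This proves~(i).

Since $\mu_h(\Omega_x)=\e[W]$, we have
$aM\leq\mu_h(\Omega_x)\leq M+qe^{-\beta n/4}$, which gives~(ii). As $\mu_h$
is constant on $\Omega_x$, the proportion in~(iii) is at most
$qe^{-\beta n/4}/(aM)$. This is at most $e^{-\beta n/8}$ for large $n$.
\end{proof}

Our samples from $\mu_h$ are only approximate, and we account for this as
follows. Suppose that an ideal trial succeeds with probability $p$, and that
the outcome of the actual trial, with failure counted as an outcome, is
within $p\eps/4$ of the ideal one. Then the actual trial succeeds with
probability at least $p/2$. Conditioned on success, the two outputs are
within $\eps/2$, since normalising multiplies the distance by at most $2/p$.

\begin{proof}[Proof of Theorem~\ref{equitable}]
By the degree bound, any copy of $K_q$ is a component of the graph. It uses
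each colour exactly once. We colour these components uniformly and
independently, and delete them. So assume that $G$ contains no $K_q$. If the
number of remaining vertices is bounded we use enumeration; an equitable
colouring exists by the Hajnal--Szemer\'edi theorem. So assume also that
$n$ is large.

Fix $x$ with sum $n$ and entries in $\{\lfloor n/q\rfloor,\lceil n/q\rceil\}$.
It suffices to sample from $\Omega_x$ and then permute the colours uniformly.
By symmetry $\e_{\mu_0}[N_c]=n/q$, so the field $h=0$ is 1-centred.

Suppose that $\eps\geq2e^{-\beta n/8}$. Repeat the test until it succeeds,
taking the samples from Theorem~\ref{sampler} with $\zeta=a\eps/4$. The
expected number of trials is at most $2/a$, so the expected time is
$O(n\log(n/\eps))$. By~\eqref{eq:output}, the output is within $\eps/2$ of
uniform on the good members of $\Omega_x$. By Lemma~\ref{accept}(iii), it is
within $\eps$ of uniform on $\Omega_x$.

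If $\eps<2e^{-\beta n/8}$, then $n=O(\log(1/\eps))$. In this case we sample
with $\zeta=aM\eps/4$ until the colouring lies in $\Omega_x$. By
Lemma~\ref{accept}(ii), the expected time is
$O(n^{(q+1)/2}\log(n/\eps))=O(\log^{q+1}(1/\eps))$.
\end{proof}

Lemma~\ref{accept}(ii) also gives a quantitative form of the
Hajnal--Szemer\'edi theorem, since there are at most $2^q$ equitable size
vectors.

\begin{cor}
If $G$ has maximum degree less than $q$ and contains no $K_q$, then the
proportion of its proper $q$-colourings which are equitable is
$\Theta(n^{-(q-1)/2})$.
\end{cor}

\section{Prescribed class sizes}\label{sec:skew}

We next allow $x$ to be at linear distance from the equitable vector. Some
restriction on copies of $K_q$ is now necessary, because a disjoint union of
them has only equitable colourings. Any which are present can be deleted as
before.

\begin{thm}\label{skew}
Fix $q\geq3$. There are constants $\gamma>0$ and $n_0$ with the following
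property. Let $G$ have $n\geq n_0$ vertices, maximum degree at most $q-1$ and
no $K_q$. Let $x$ be an integer vector with sum $n$, such that
$|x_c-n/q|\leq\gamma n$ for all $c$. Then $\Omega_x$ is nonempty. For
$\eps\in(0,\frac12]$, we can sample within $\eps$ of its uniform distribution
in expected time
\[ O\big(n\log n\log(n/\eps)+\log^{q+1}(1/\eps)\big). \]
\end{thm}

\subsection{Choosing the field}

In this subsection we set $h_q=0$, and regard $h$, $N$ and $x$ as vectors in
$\R^{q-1}$ by omitting the last coordinate. Let $\CB$ be the Euclidean ball
of radius $\delta/2$ about the origin. Every field in $\CB$ is small.

\begin{lem}\label{tune}
If $\gamma$ is small enough, there is a constant $C$ for which the following
holds. Using $O(\log n)$ adaptively chosen samples from the distributions
$\mu_h$ $(h\in\CB)$, we can find a field in $\CB$ which is $C$-centred with
probability at least $0.9$.
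\end{lem}
\begin{proof}
Let $\Phi(h)=(\log Z(h)-\langle h,x\rangle)/n$. Its gradient is
$(\e_{\mu_h}[N]-x)/n$, and its Hessian is $\Cov_{\mu_h}(N)/n$. For $h\in\CB$
and $w\in\R^{q-1}$, Theorem~\ref{variance} gives
$\Var\langle w,N\rangle\leq\eta n\|w\|^2$. Conditioning on $[\sigma]$, and
using Lemma~\ref{good}, we also have
\[ \Var\langle w,N\rangle\ \geq\ \e\sum_{c<q}w_c^2s_cp_c(1-p_c)\ \geq\
\lambda n\|w\|^2,\qquad\lambda=\beta/9. \]
So the eigenvalues of the Hessian lie in $[\lambda,\eta]$ throughout $\CB$.

By symmetry, $\|\nabla\Phi(0)\|\leq\gamma\sqrt q$. Choose
$\gamma<\lambda\delta/(2\sqrt q)$. On the boundary of $\CB$ we then have
\[ \langle\nabla\Phi(h),h\rangle\ \geq\ \lambda\|h\|^2-\gamma\sqrt q\,\|h\|\ >\ 0. \]
Hence $\Phi$ attains its minimum over $\CB$ at an interior point $h^*$, and
$\nabla\Phi(h^*)=0$.

We approach $h^*$ by stochastic gradient descent. Let $h^{(0)}=0$. Given
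$h^{(i)}$, sample $\sigma$ from $\mu_{h^{(i)}}$, and let $h^{(i+1)}$ be the
point of $\CB$ nearest to
\[ h^{(i)}-\frac{N(\sigma)-x}{\eta n}. \]
The map $h\mapsto h-\nabla\Phi(h)/\eta$ fixes $h^*$ and has Lipschitz
constant at most $1-\lambda/\eta$ on $\CB$. The displayed point differs from
the image of $h^{(i)}$ under this map by a vector with conditional mean zero
and mean square norm at most $q/(\eta n)\leq1/n$. Projecting onto $\CB$ does
not increase the distance to $h^*$. Thus
\[ \e\|h^{(i+1)}-h^*\|^2\ \leq\ (1-\lambda/\eta)\,\e\|h^{(i)}-h^*\|^2+1/n. \]
For $J=\lceil(\eta/\lambda)\log n\rceil$, this gives
$\e\|h^{(J)}-h^*\|^2\leq2\eta/(\lambda n)$. Since
$\|\e_{\mu_h}[N]-x\|\leq\eta n\|h-h^*\|$, Markov's inequality proves the
lemma with $C=\eta\sqrt{20\eta/\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{skew}]
By Lemma~\ref{tune}, a small $C$-centred field exists. So
Lemma~\ref{accept} shows that $\Omega_x$ is nonempty, and that its proportion
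of bad colourings is at most $e^{-\beta n/8}$.

Let a trial consist of running Lemma~\ref{tune} afresh, and then running the
test once with the resulting field. With exact samples, a trial succeeds with
probability at least $0.9a$. Averaging~\eqref{eq:output} over the field shows
that a successful trial gives a uniform good member of $\Omega_x$, even
though the field is not always centred.

Suppose that $\eps\geq2e^{-\beta n/8}$. Take each of the $J+1$ samples in a
trial from Theorem~\ref{sampler}, with $\zeta=a\eps/(5(J+1))$. Coupling them
in turn with exact samples shows that the trial is within $a\eps/5$ of the
ideal one. We repeat until success. As in the proof of
Theorem~\ref{equitable}, the output is within $\eps$ of uniform, and the
expected time is $O(n\log n\log(n/\eps))$.

For smaller $\eps$, replace the test by checking whether the last sample lies
in $\Omega_x$, and multiply $\zeta$ by $M$. A trial with exact samples now
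succeeds with probability at least $0.9aM$, and its output is uniform on
$\Omega_x$. Since $n=O(\log(1/\eps))$ and $q\geq3$, the expected time is
$O(n^{(q+1)/2}\log n\log(n/\eps))=O(\log^{q+1}(1/\eps))$.
\end{proof}

\subsection{Counting}

\begin{thm}\label{count}
Fix $q\geq3$. There is an \emph{fpras} for the number of equitable
$q$-colourings of graphs with maximum degree at most $q-1$. There is also an
\emph{fpras} for $|\Omega_x|$ under the conditions of Theorem~\ref{skew}.
\end{thm}
\begin{proof}
We begin with the second statement. Find $h$ by Lemma~\ref{tune}, and let
$\sigma^0$ be any proper colouring. Then
\[ |\Omega_x|\ =\ e^{\langle h,N(\sigma^0)-x\rangle}\,
\frac{\mu_h(\Omega_x)}{\mu_h(\sigma^0)}. \]
With probability at least $0.9$ the field is $C$-centred, and then
$\mu_h(\Omega_x)\geq aM$, which is inverse polynomial in $n$. Pinning the
vertices to $\sigma^0$ one at a time expresses $\mu_h(\sigma^0)$ as a product
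of $n$ conditional probabilities. Each is at least $b$, by
Lemma~\ref{marginal}.

We estimate each of these $n+1$ probabilities by a sample frequency. For
relative error $\eps/(10n)$ and failure probability $1/(20(n+1))$ in each,
polynomially many samples suffice. Theorem~\ref{sampler} supplies them, and
those for Lemma~\ref{tune}, with total error at most $1/20$ and polynomial
expected time. We stop if the time exceeds twenty times its expected bound.
With probability at least $\frac34$ the estimate has relative error at most
$\eps$.

For the first statement, suppose that the graph has $k$ components $K_q$, and
$n'$ other vertices. Let $x$ be an equitable size vector for these other
vertices, and let $r$ be the remainder of $n'$ modulo $q$. The required
number is $(q!)^k\binom qr|\Omega_x|$, where $\Omega_x$ refers to the graph
without its $K_q$ components. We find $|\Omega_x|$ by enumeration if $n'$ is
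bounded, and by the second statement otherwise.
\end{proof}

\section{Hardness of approximate counting}\label{sec:hard}

For $3\leq q<\Delta$, there is no \emph{fpras} for the number of proper
$q$-colourings of graphs with maximum degree $\Delta$, unless NP\,=\,RP. For
even $q$ this is due to Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV15}.
The general case is due to Galanis, Guo, He, \v{S}tefankovi\v{c} and Vigoda;
see the statement in~\cite[Section 1]{B+26}. Padding transfers it to our
problem.

\begin{thm}\label{hard}
Let $3\leq q<\Delta$. Unless NP\,=\,RP, there is no \emph{fpras} for the
number of equitable $q$-colourings of graphs with maximum degree $\Delta$.
\end{thm}
\begin{proof}
Given an $n$-vertex graph $G$ and $\eps\in(0,1)$, let
$r=\lceil4n^2/\eps\rceil$, and add $m=qr-n$ isolated vertices. A proper
colouring $\sigma$ of $G$ has
\[ \frac{m!}{\prod_c(r-N_c(\sigma))!}\ =\ \frac{m!\,r^n}{(r!)^q}
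\prod_{c=1}^q\ \prod_{i=0}^{N_c(\sigma)-1}\Big(1-\frac ir\Big) \]
equitable extensions. The double product lies between
$(1-n/r)^n\geq1-\eps/4$ and $1$. So an estimate of the number of equitable
colourings of the padded graph, with relative error $\eps/4$, gives the
number of proper colourings of $G$ with relative error at most $\eps$.
\end{proof}

\section{Conclusions}

For a fixed number of colours, the hypothesis of the Hajnal--Szemer\'edi
theorem is enough to sample equitable colourings in near-linear time, and to
count them approximately in polynomial time. For $q\geq3$, the only case of
the counting problem which we leave undecided is $q=\Delta$. There even the
existence of equitable colourings is the subject of a conjecture of Chen, Lih
and Wu~\cite{CLW94}.

Our constants grow very quickly with $q$, and we do not obtain an algorithm
which is polynomial in $n$ and $q$ together. The constant in
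Theorem~\ref{variance} is only linear in $q$, so the loss comes from the
later steps. In particular, the acceptance test pays a factor for each
colour. We have also made no attempt to find the largest $\gamma$ for which
Theorem~\ref{skew} holds.

\end{document}
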